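# Nonperturbative limits on the width of Leggett's bracket for the superfluid fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leggett's bounds $f^-\le f\le f^+$ estimate the superfluid fraction of a condensate from its density. Simulations find them close together in two-dimensional lattices, but this has been explained only to second order in the potential. Here we bound their ratio within Gross-Pitaevskii theory at arbitrary potential strength and repulsive coupling. If the potential is a symmetric lattice along one axis, $f^-/f^+$ is at least the squared overlap of two one-dimensional functions, even with arbitrary disorder along the other axis. This estimate becomes optimal as the bracket narrows. For every separable potential the relative width is at most of fourth order in the density contrast, and for lattices we find the best possible bound. In the square optical lattice the bracket closes at large depth, and $f^+/f^-$ stays below a single constant for all depths and couplings. That constant cannot be smaller than $4/3$.

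---

A potential that breaks translation invariance reduces the superfluid fraction $f$ of a Bose gas even at zero temperature. Leggett related this reduction to the ground-state density through an upper bound $f^+$ and a lower bound $f^-$ [1,2]. The two coincide when the density factorizes, as in experiments with one-dimensional (1D) lattices [3,4]. In two dimensions (2D), interactions destroy factorization even when the potential is separable.

Pérez-Cruz, Astrakharchik and Massignan found numerically that the bracket nevertheless remains narrow in optical lattices, grids of columns, hybrid lattice-speckle potentials and speckles [5]. The bounds have also been examined in supersolids [6], disordered gases [7], a triangular-lattice experiment [8] and strongly interacting gases [9]. The closest analytical result is Ref. [10]. It shows that for separable potentials the bounds agree to second order in the potential, and notes that a window opens at larger strength. We know of no earlier nonperturbative estimate of that window.

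Here we provide such estimates for the lattice, column and hybrid potentials of Ref. [5]. They control the *ratio* of the bounds, so they remain informative when $f$ is exponentially small.

***The bracket and its width.***—We set $\hbar^2/2m=1$ and consider a periodic rectangular box, a continuously differentiable potential $V$, and a coupling $g>0$. The ground state is the positive solution of the Gross-Pitaevskii equation (GPE)

$$-\nabla^2\psi+(V+gn)\psi=\mu\psi,\qquad n=\psi^2 .\tag{1}$$

We use the following standard properties [11]. The solution exists when $\mu$ exceeds the lowest linear eigenvalue. It is unique, so it shares the symmetries of $V$, and it depends continuously on $\mu$. It lies above every subsolution and below every positive supersolution. In particular, $gn_{\max}\le\mu-\min V$.

Brackets denote spatial averages, and $\bar n=\langle n\rangle$. For a drag along $x$, the GPE gives $\bar nf=\min_\theta\langle n|\mathbf e_x+\nabla\theta|^2\rangle$ with $\theta$ periodic [6,12]. Restricting $\theta$ to functions of $x$ gives $f^+$, and discarding the term $(\partial_y\theta)^2$ gives $f^-$. Both bounds are therefore rigorous within the GPE:

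$$\bar nf^+=\frac1{\langle 1/N\rangle_x},\qquad \bar nf^-=\langle T\rangle_y,\tag{2}$$

where $N(x)=\langle n\rangle_y$ and $T(y)=1/\langle 1/n\rangle_x$.

The width of the bracket depends on how much the shape of the density changes from slice to slice. Define the unit-mean profiles $p_x(y)=n/N(x)$ and $r_y(x)=T(y)/n$. For any positive $q(y)$ or $q(x)$ of unit mean, the Cauchy-Schwarz inequality gives, respectively,

$$\frac1{\langle T\rangle_y}\le\Big\langle\frac{q^2}{n}\Big\rangle=\Big\langle\frac{\langle q^2/p_x\rangle_y}{N}\Big\rangle_x,\qquad
\frac1{\langle 1/N\rangle_x}\le\langle q^2n\rangle=\big\langle T\langle q^2/r_y\rangle_x\big\rangle_y .$$

Hence

$$\frac{f^+}{f^-}\le\max_x\langle q^2/p_x\rangle_y,\qquad \frac{f^+}{f^-}\le\max_y\langle q^2/r_y\rangle_x .\tag{3}$$

Now let $u,a,b$ be positive, even, $d$-periodic functions of one variable. We say that $u$ *lies between* $a$ and $b$ if $u/a$ and $u/b$ are monotone in opposite directions on $[0,d/2]$. In that case $1/u$ also lies between $1/a$ and $1/b$. We write the squared overlap as

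$$\mathcal F[a,b]=\frac{\langle ab\rangle^2}{\langle a^2\rangle\langle b^2\rangle}.$$

If $u$ lies between $a$ and $b$, then $p=u^2/\langle u^2\rangle$ and $q=ab/\langle ab\rangle$ satisfy

$$\langle q^2/p\rangle\le 1/\mathcal F[a,b].\tag{4}$$

To prove this, set $h=\ln(u/b)+\ln(u/a)$ and $\sigma=\ln(u/b)-\ln(u/a)$. Between any two points the two logarithms change in opposite directions, so $|h-h'|\le|\sigma-\sigma'|$, with primes marking the second point. Averaging over both points,

$$\langle q^2/p\rangle=\langle qe^h\rangle\langle qe^{-h}\rangle=\langle\!\langle qq'\cosh(h-h')\rangle\!\rangle\le\langle qe^\sigma\rangle\langle qe^{-\sigma}\rangle=1/\mathcal F[a,b].$$

***Comparison with one-dimensional condensates.***—Repulsion flattens a condensate, so denser slices should be broader. We show that the kinetic coupling between slices cannot push any profile outside the range spanned by two 1D condensates.

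Let $t$ be either $x$ or $y$, and let $s$ be the other coordinate. We call $V$ a *lattice along $t$* if it is even and $d$-periodic in $t$, and there are even $d$-periodic potentials $U_1,U_2$ with

$$0\le U_1'(t)\le\partial_tV(s,t)\le U_2'(t)\qquad(0\le t\le d/2).\tag{5}$$

Let $\phi_1,\phi_2$ be 1D GPE ground states in $U_1,U_2$, with the same $g$ and with peak densities

$$\phi_1(0)^2\ge\max_s n(s,0),\qquad \phi_2(0)^2\le\min_s n(s,0).\tag{6}$$

Letting its peak density tend to zero, one may always take for $\phi_2$ the noninteracting ground state.

**Theorem 1.** *Every slice $\psi(s,\cdot)$ lies between $\phi_1$ and $\phi_2$. Consequently*

$$\frac{f^-}{f^+}\ge\begin{cases}\mathcal F[\phi_1,\phi_2] & \text{for a lattice across the drag } (t=y),\\ \mathcal F[1/\phi_1,1/\phi_2] & \text{for a lattice along the drag } (t=x).\end{cases}\tag{7}$$

The proof doubles the variables, in the spirit of the maximum principles of Korevaar and of Andrews and Clutterbuck [13]. Related orderings are known for linear Schrödinger ground states [14]. The new point is the treatment of the nonlinear term.

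*Proof.* Take two positive solutions $\psi_a(s,t)$ and $\psi_b(s',t)$ of Eq. (1), with potentials $V_a,V_b$ and any chemical potentials. Write $w=\ln\psi$ and $[h]=h(t')-h(t)$, and consider

$$D(s,s',t,t')=[w_a]-[w_b].$$

Each $w$ obeys $\nabla^2w+|\nabla w|^2=V+gn-\mu$. Add this equation at the four points entering $D$, with the signs they have in $D$. The chemical potentials cancel, and the Laplacians sum to the four-dimensional Laplacian of $D$.

At a local maximum of $D$, stationarity in $s$ and $s'$ cancels the squared $s$-derivatives in pairs. Stationarity in $t$ and $t'$ does the same for the $t$-derivatives. Therefore

$$[V_a]-[V_b]+g[n_a]-g[n_b]\le0\qquad\text{at a local maximum of }D.\tag{8}$$

Suppose now that both solutions are even and $d$-periodic in $t$. Suppose also that, for all $s,s'$ and for $0\le t\le d/2$:

1. $\partial_tV_a\ge\partial_tV_b$;
2. $n_a(s,0)\le n_b(s',0)$;
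3. $\psi_b$ is nonincreasing in $t$.

We claim that $\psi_a/\psi_b$ is nonincreasing in $t$. If not, $D$ has a positive maximum on $0\le t\le t'\le d/2$, attained with $t<t'$. By evenness this is a local maximum even if $t=0$ or $t'=d/2$. Equation (8) and assumption 1 give

$$n_b(t)-n_b(t')\le n_a(t)-n_a(t').\tag{9}$$

Replacing $t$ by $0$ cannot increase $D$, so $n_a(t)/n_b(t)\le n_a(0)/n_b(0)\le1$. Moreover, $D>0$ means that $n_a(t')/n_a(t)>\rho$, where $\rho=n_b(t')/n_b(t)\le1$. Thus

$$n_a(t)-n_a(t')<n_a(t)(1-\rho)\le n_b(t)(1-\rho),\tag{10}$$

which contradicts Eq. (9) and proves the claim.

Taking $V_b=0$ and $\psi_b$ a large constant shows that $\psi$ and $\phi_1$ are nonincreasing in $t$. The choices $(\psi_a,\psi_b)=(\psi,\phi_1)$ and $(\phi_2,\psi)$ then show that $\psi/\phi_1$ is nonincreasing and $\psi/\phi_2$ is nondecreasing. Equations (3) and (4) give Eq. (7). ∎

For $t=x$ the proof allows any number of transverse coordinates.

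Theorem 1 is close to optimal. Take $t=y$ and $V=V_1(x)+U(y)$. Let $\mu-V_1$ have two long plateaus, at the chemical potentials of $\phi_1$ and $\phi_2$, joined by monotone ramps of fixed length. Comparison gives $\phi_2\le\psi\le\phi_1$, so Eq. (6) holds. On plateau $i$, the ratio $u=\psi/\phi_i$ obeys

$$\nabla\cdot(\phi_i^2\nabla u)=g\phi_i^4u(u+1)(u-1).$$

Comparison with a multiple of $\cosh\epsilon x$, centred on the plateau and with $\epsilon$ small, shows that $u\to1$ exponentially away from the ramps.

Choose the lengths so that the plateaus contribute equally to $\langle1/N\rangle_x$, and let them grow. With $p_i=\phi_i^2/\langle\phi_i^2\rangle$,

$$1-\frac{f^-}{f^+}\;\to\;\Big\langle\frac{(p_1-p_2)^2}{2(p_1+p_2)}\Big\rangle\ge1-\sqrt{\mathcal F}\ge\frac{1-\mathcal F}{2}.\tag{11}$$

Here we used $\langle(\sqrt{p_1}-\sqrt{p_2})^2\rangle=2(1-\sqrt{\mathcal F})$ and the fact that $(\sqrt{p_1}+\sqrt{p_2})^2/(p_1+p_2)$ lies in $[1,2]$. That last ratio tends to 2 when $p_1/p_2\to1$ uniformly, so the limit in Eq. (11) then equals $(1-\mathcal F)(1+o(1))$.

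Thus $1-\mathcal F$ is always within a factor of two of the worst possible width, and it is asymptotically exact for narrow brackets. The same construction works for $t=x$, with $p_i\propto\phi_i^{-2}$ and equal contributions to $\langle T\rangle_y$.

***Lattices, columns and hybrid potentials.***—For a grid of symmetric columns, $V=V_0u(x)u(y)$ with $0\le u\le1$ and $u$ increasing on a half period, we may take $U_1=0$ and $U_2=V_0u$. Then $\phi_1$ is constant, and $f^-/f^+\ge\langle\phi_2\rangle^2/\langle\phi_2^2\rangle$.

For optical lattices and hybrid potentials, $V$ is the sum of a lattice $U(t)$ and an arbitrary function of $s$, so $U_1=U_2=U$. Choose $\phi_2$ noninteracting, with energy $E_0$. The bound then depends on the 2D problem only through $gn_{\max}$, irrespective of the disorder strength and system size. We evaluate it in two regimes.

Both use the identity obtained by projecting the GPE for $\phi_1$ on $\phi_2$:

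$$\mu_1-E_0=\frac{\langle W\phi_1\phi_2\rangle}{\langle\phi_1\phi_2\rangle},\qquad W=g\phi_1^2 .\tag{12}$$

*Lattice across the drag.* Let $\Delta$ be the gap between the two lowest even periodic levels of $H=-\partial_t^2+U$. If $M=gn_{\max}<\Delta$, then

$$\frac{f^-}{f^+}\ge\frac12\Big(1+\sqrt{1-M^2/\Delta^2}\Big).\tag{13}$$

This follows from a Davis-Kahan estimate [15]. Take $\phi_1$ with peak density $n_{\max}$, so that $0\le W\le M$. Let hats denote normalization, and write $\mathcal F=\cos^2\vartheta$. Equation (12) gives

$$\Delta\sin^2\vartheta\le\langle\hat\phi_1(H-E_0)\hat\phi_1\rangle=\Big\langle\Big(W-\frac M2\Big)\hat\phi_1\Big(\frac{\hat\phi_2}{\cos\vartheta}-\hat\phi_1\Big)\Big\rangle\le\frac M2\tan\vartheta .$$

Hence $\sin2\vartheta\le M/\Delta$. Continuity in the peak density, starting from $\vartheta=0$, keeps $\vartheta<\pi/4$ and gives Eq. (13).

*Deep lattice along the drag.* Let $U=V_b\sin^2(\pi x/d)$, and suppose that $gn_{\max}\le\tau V_b$ with $0<\tau<1$. Then, uniformly over all transverse potentials,

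$$\liminf_{V_b\to\infty}\frac{f^-}{f^+}\ge\lambda\left(\int_0^\infty\frac{du}{\cosh u\,\cosh\lambda u}\right)^2,\qquad\lambda=\sqrt{1-\tau}.\tag{14}$$

To see this, choose $\mu_1=E_0+\tau V_b$. Equation (12) gives $g\phi_1(0)^2\ge\tau V_b$, so Eq. (6) holds. Let $z=d/2-x$ be the distance from the barrier top, and recall that $E_0=O(\sqrt{V_b})$.

On a fixed interval $z\le z_0$ we have $\phi_i''/\phi_i\ge cV_b$ for some $c>0$. Hence $\phi_i$ grows at least as $\cosh(\sqrt{cV_b}\,z)$ there, and it keeps increasing beyond $z_0$. Since $W\le\mu_1$ everywhere, $W$ is exponentially small for $z\le z_0/2$.

Normalized to one at $z=0$, the functions $\phi_1$ and $\phi_2$ therefore converge to $\cosh\lambda u$ and $\cosh u$, with $u=\sqrt{V_b}\,z$. The growth estimate dominates the integrals in $\mathcal F[1/\phi_1,1/\phi_2]$, and Eq. (14) follows.

At $\tau=3/4$ the right-hand side of Eq. (14) equals $\pi^2(\sqrt2-1)^2/2>0.846$. The bracket thus stays narrow for mean-field energies comparable to the barrier and far above the band gap.

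***Separable potentials of arbitrary shape.***—The four-point inequality also gives a bound that involves only the density contrast $\delta=(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$.

**Theorem 2.** *For any $V=V_1(x)+V_2(y)$ and any $g>0$,*

$$\frac{f^+}{f^-}\le1+\frac{\delta^4}{4(1-\delta^2)}.\tag{15}$$

*If $V$ is a lattice along both axes, then*

$$\frac{f^+}{f^-}\le\frac{\big(1+\sqrt{1-\delta^2}\big)^2}{4\sqrt{1-\delta^2}}=1+\frac{\delta^4}{16}+O(\delta^6),\tag{16}$$

*and this is the best possible bound for every $\delta$.*

*Proof.* Take $\psi_a=\psi_b=\psi$, and maximize $D$ over all four coordinates without restriction. Separability cancels the potentials in Eq. (8), leaving

$$n(s,t')+n(s',t)\le n(s,t)+n(s',t').$$

By the arithmetic-geometric mean inequality, the largest cross-ratio of the density obeys

$$\frac{n(s,t')\,n(s',t)}{n(s,t)\,n(s',t')}\le\frac{[n(s,t)+n(s',t')]^2}{4\,n(s,t)\,n(s',t')}\le\frac1{1-\delta^2}\equiv\Lambda .\tag{17}$$

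We now use Kantorovich's inequality: if $\max X/\min X\le K$ and $\langle q\rangle=1$, then $\langle qX\rangle\langle q/X\rangle\le(1+K)^2/4K$. In Eq. (3), take $q=p_{x_0}$ for any fixed $x_0$, and set $X=p_x/q$. Equation (17) allows $K=\Lambda$, which gives Eq. (15).

For a lattice along both axes, set $s=x$ and maximize $D$ over $0\le s'\le s\le d_x/2$ and $0\le t\le t'\le d_y/2$, where $d_x,d_y$ are the periods. Since $D$ vanishes for $s=s'$ or $t=t'$, a positive maximum would be a local maximum and would satisfy Eq. (9). But $n$ is nonincreasing in both coordinates, so Eq. (10) would hold as well. Hence $D\le0$.

Every slice therefore lies between $a=\psi(0,\cdot)$ and $b=\psi(d_x/2,\cdot)$. By Eq. (17), $a/b$ varies by at most a factor $\sqrt\Lambda$. Equations (3) and (4), and Kantorovich's inequality with $X=a/b$, give Eq. (16).

To approach equality, give both $V_1$ and $V_2$ two long plateaus. By the argument preceding Eq. (11), the density tends to its Thomas-Fermi values, which we choose proportional to $(1+\delta,1)$ on one $x$-plateau and $(1,1-\delta)$ on the other. Choose the lengths along $y$ so that the two slices divide their mass as $(\alpha,1-\alpha)$ and $(1-\alpha,\alpha)$, with $\alpha=1/(1+\sqrt\Lambda)$. Choose the lengths along $x$ to contribute equally to $\langle1/N\rangle_x$. Then $f^-/f^+\to4\alpha(1-\alpha)$, which is equality in Eq. (16). ∎

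In a lattice with $n_{\max}/n_{\min}=4$, the bounds differ by at most $1.25\%$. For $n_{\max}/n_{\min}=9$ they differ by less than $6.7\%$. This is a consequence of the GPE, not of the contrast alone. A checkerboard density has $f^+/f^-=1/(1-\delta^2)$, which gives differences of $56\%$ and $178\%$ at the same contrasts.

***The square optical lattice at arbitrary coupling.***—We finally consider $V=V_b[\sin^2(\pi x/d)+\sin^2(\pi y/d)]$ over its whole parameter range.

**Theorem 3.** *At fixed $g\bar n$, $f^+/f^-\to1$ as $V_b\to\infty$. Moreover, the supremum $C_*$ of $f^+/f^-$ over all depths and all repulsive couplings satisfies*

$$\tfrac43\le C_*<\infty .\tag{18}$$

For the first statement, use the noninteracting ground state as a trial function. It has width of order $V_b^{-1/4}$, and its energy per particle, including interactions, is $O(\sqrt{V_b})$. The chemical potential is at most twice the ground-state energy per particle, so $gn_{\max}\le\mu=O(\sqrt{V_b})$. Equation (14) then applies for every $\tau>0$, and its right-hand side tends to 1 as $\tau\to0$.

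Equation (18) is proved in the End Matter. The value $4/3$ arises when $\mu$ lies just above the saddle points of a deep lattice, where the Thomas-Fermi clouds begin to touch.

***Discussion and conclusions.***—We have shown that the narrow bracket observed in lattices follows from an ordering of density profiles enforced by the GPE. The ordering reduces the error of Leggett's estimate to a 1D calculation, and it survives arbitrarily strong disorder along one axis. It also explains why the window opens only at fourth order in a separable potential and closes again in a deep square lattice.

Our results concern the mean-field ground state. They do not address quantum fluctuations, which can invalidate the lower bound itself [5,9]. Nor do they cover isotropic 2D speckles, which are neither separable nor a lattice along an axis. Our proof that $C_*$ is finite gives no useful numerical value, and whether $C_*=4/3$ remains open.

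## End Matter: proof of Eq. (18)

***Scaling and local estimates.***—Absorb $g$ into $n$, put the origin at a saddle point, and let $z$ run along the drag. In suitable length units,

$$V=U(y)-U(z),\qquad U(t)=(2L/\pi)^2\sin^2(\pi t/2L),$$

where the half period $L$ parametrizes the depth and $V_b=U(L)$. The function $\sqrt U$ is 1-Lipschitz, and $2t/\pi\le\sqrt{U(t)}\le t$ on $[0,L]$. On the quarter cell $[0,L]^2$ we have $f^+/f^-=G^+/G^-$, where

$$G^-=\int_0^L\frac{dy}{\int_0^Ldz/n},\qquad\frac1{G^+}=\int_0^L\frac{dz}{\mathcal N(z)},\qquad\mathcal N(z)=\int_0^Ln\,dy .$$

For $L\le40$, apply Theorem 1 with $\phi_1$ constant and $\phi_2$ noninteracting. Their overlap is bounded below because the depth is bounded. We therefore assume $L>40$. Below, $c$ and $C$ denote positive absolute constants.

On a disc of radius $R$ centred at a point $P$, the comparison principle gives the following for $m\ge0$. Here $\varrho$ is the distance from $P$.

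- (a) If $V-\mu\ge-m$, then $\psi(P)\le\sqrt m+3/R$. Use the supersolution $\sqrt m+3R/(R^2-\varrho^2)$.
- (b) If $V-\mu\ge m$, then $\psi(P)\le\max_{\rm disc}\psi/I_0(\sqrt mR)$. Use the supersolution proportional to $I_0(\sqrt m\varrho)$.
- (c) If $\mu-V\ge m$, then $n(P)\ge m-6/R^2$. Use a multiple of the Dirichlet ground state of the disc, whose eigenvalue is below $6/R^2$, as a subsolution.

Set $\kappa=\max(1,\sqrt{|\mu|})$. Within the quarter cell,

$$n\le C(\kappa^2+z^2)\quad\text{everywhere},\tag{A1}$$
$$n\le Ce^{-cy^2}\quad\text{for }z\le\kappa,\ y\ge10\kappa,\tag{A2}$$
$$n\ge z^2/16\quad\text{for }y\le\kappa,\ z\ge10\kappa,\tag{A3}$$
$$n\ge3\kappa^2/8\quad\text{for }y\le\kappa/4,\text{ if }\mu\ge16.\tag{A4}$$

Estimate (A1) is (a) with $R=1$. For (A2), use (b) and (A1) with $R=y/8$ and $m=y^2/8$. For (A3), use (c) with $R=z/8$ and $m=z^2/8$. For (A4), use (c) with $R=\kappa/4$ and $m=3\kappa^2/4$.

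For any fixed $A$, (A1) gives $|V+n-\mu|\le C_A\kappa^2$ within distance $2/\kappa$ of the square $z,y\le A\kappa$. Harnack's inequality [16], applied on a chain of discs of radius $1/\kappa$, then gives for any two points of that square

$$|\ln n(P)-\ln n(P')|\le C_A(1+\kappa|P-P'|).\tag{A5}$$

***The case $\mu\ge-16$.***—Here $n\ge c(\kappa^2+z^2)$ for $y\le\kappa/4$. For $\mu\ge16$ this follows from (A3) and (A4). For $|\mu|<16$ it follows from (A3) and (A5), since $10\kappa<L$.

Let $\ell=\min(\kappa,L)$. Every line with $y\le\ell/4$ has $\int dz/n\le C\ell/\kappa^2$, so $G^-\ge c\kappa^2$. By (A1) and (A2), $\mathcal N(z)\le C\kappa^2\ell$ for $z\le\ell$, so $G^+\le C\kappa^2$. The ratio is therefore bounded.

***The case $\mu<-16$.***—Now $\mu=-\kappa^2$, and $\mu>\min V$ implies $\kappa<L$. Let $\chi(z)$ be the 1D ground state in the potential $-U(z)$ at the same $\mu$. It exists because dropping $U(y)\ge0$ lowers the lowest linear eigenvalue. It is a supersolution of Eq. (1), so $\psi\le\chi$.

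We may thus take $\phi_1=\chi$ and $t=L-z$ in the proof of Theorem 1. It follows that $\chi$ is nondecreasing in $z$, and that

$$n(z,y)\ge n(0,y)\,\chi(z)^2/\chi(0)^2 .$$

We split the integral of $\chi(0)^2/\chi^2$ into three parts.

- For $z\le\kappa/2$ we have $\chi''\ge\frac34\kappa^2\chi$, so $\chi\ge\chi(0)\cosh(\sqrt3\kappa z/2)$. This part is at most $C/\kappa$.
- For $\kappa/2\le z\le10\kappa$, monotonicity bounds the integrand by $Ce^{-c\kappa^2}$.
- For $z\ge10\kappa$, (A3) gives $\chi^2\ge z^2/16$. Also, (a) gives $\chi(\kappa/2)^2\le C\kappa^2$, so $\chi(0)^2\le C\kappa^2e^{-c\kappa^2}$. This part is at most $C\kappa e^{-c\kappa^2}$.

The total is at most $C/\kappa$. Hence $G^-\ge c\kappa\,\mathcal N(0)$.

It remains to show that $\mathcal N(z)\le C\mathcal N(0)$ for $z\le1/\kappa$, since this gives $G^+\le C\kappa\,\mathcal N(0)$. If $L<10\kappa$, it follows directly from (A5).

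Otherwise, (A3) at the point $(10\kappa,0)$ and (A5) give $\mathcal N(0)\ge e^{-C_0\kappa^2}$, with $C_0$ absolute. By (A2), we can fix an absolute $A\ge10$ such that the region $y\ge A\kappa$ contributes at most $e^{-C_0\kappa^2}$ to $\mathcal N(z)$. For $y\le A\kappa$, (A5) gives $n(z,y)\le Cn(0,y)$. Adding the two regions proves the claim, and hence $C_*<\infty$.

***The lower bound on $C_*$.***—Fix $\mu=\varepsilon V_b$ with $\varepsilon>0$, and let $L\to\infty$. Estimates (a) and (c) with $R=1$ give $n=(\mu-V)_++O(L)$, while $V_b\propto L^2$. In the variables $(Z,Y)=\pi(z,y)/2L$, we therefore have, uniformly,

$$n/V_b\to(\varepsilon+\sin^2Z-\sin^2Y)_+ .$$

Both $G^\pm/V_b$ converge to their values for this density. For $G^+$ this holds because the limiting $\mathcal N$ is strictly positive. For $G^-$ it follows from dominated convergence, with lines on which the limiting density vanishes somewhere contributing zero.

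As $\varepsilon\to0$, the neighbourhood of the saddle dominates both integrals:

$$\frac{G^-}{V_b}\simeq\int_0^{\sqrt\varepsilon}\frac2\pi\sqrt{\varepsilon-Y^2}\,dY=\frac\varepsilon2,\qquad
\frac{V_b}{G^+}\simeq\int_0^\infty\frac{3\,dZ}{2(\varepsilon+Z^2)^{3/2}}=\frac3{2\varepsilon}.$$

Thus $G^+/G^-\to4/3$, so $C_*\ge4/3$. ∎

## References

[1] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[2] A. J. Leggett, J. Stat. Phys. **93**, 927 (1998).

[3] G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023).

[4] J. Tao, M. Zhao, and I. B. Spielman, Phys. Rev. Lett. **131**, 163401 (2023).

[5] D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, Phys. Rev. A **111**, L011302 (2025); arXiv:2403.08416.

[6] P. B. Blakie, J. Phys. B **57**, 115301 (2024).

[7] K. T. Geier, J. Maki, A. Biella, F. Dalfovo, S. Giorgini, and S. Stringari, Phys. Rev. Research **7**, 013187 (2025).

[8] F. Rabec *et al.*, arXiv:2511.04575.

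[9] L. Pizzino, H. Pan, T. Giamarchi, and H. Yao, arXiv:2512.14346.

[10] D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, arXiv:2603.29603.

[11] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986), treat existence and uniqueness for this class of equations.

[12] W. M. Saslow, Phys. Rev. Lett. **36**, 1151 (1976); N. Sepúlveda, C. Josserand, and S. Rica, Eur. Phys. J. B **78**, 439 (2010).

[13] N. Korevaar, Indiana Univ. Math. J. **32**, 603 (1983); B. Andrews and J. Clutterbuck, J. Amer. Math. Soc. **24**, 899 (2011).

[14] I. Herbst and L. Pitt, Probab. Theory Relat. Fields **87**, 275 (1991); X.-K. Wang, H. Jia, S. Wu, and Z.-B. Chen, arXiv:2610.39136.

[15] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001), Theorem 8.20.
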